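\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\title[Optimal rate in the massless electron limit]{Optimal rate in the massless electron limit for a two-species kinetic system with external magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a three-dimensional plasma in a nonconstant magnetic field, with a Vlasov equation for the ions, a Vlasov-Fokker-Planck equation for the electrons and a Poisson coupling. Herda proved that, as $\e=\sqrt{m_e/m_i}\to0$, subsequences of renormalized solutions converge to a system with drift-diffusion electrons.

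We prove that the whole family converges, and that the error on the electron distribution is exactly of order $\e$. The data may be large. The electron datum is only assumed to have a polynomial upper bound, so it may be discontinuous and far from local equilibrium. For the ions and the electric field, the error is $O(\e^2)$ under an explicit condition on the initial current, which is also necessary for the field. These estimates hold throughout the lifespan of the regular solution of the limit system. We show that this lifespan is infinite when the scaled magnetic field satisfies $\sup|B|<2$.

\smallskip
\noindent\textsc{Keywords.} Massless electrons; magnetic field; Vlasov-Poisson-Fokker-Planck; drift-diffusion; renormalized solutions; convergence rate.

\smallskip
\noindent\textsc{AMS subject classifications.} 35Q83, 35Q84, 35B25, 82D10.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

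In a plasma, electrons relax and gyrate much faster than ions move. It is therefore common to keep a kinetic description of the ions and to replace that of the electrons by a fluid equation. Herda \cite{He} justified such a reduction for a magnetized plasma with Fokker-Planck collisions. His proof is by compactness. It gives convergence along subsequences, and leaves open both the uniqueness of the limit and the size of the error. Since the mass ratio is small but fixed in practice, the size of the error is what decides whether the reduced model can be used. We determine it here.

There are two difficulties. The electron distribution is only a renormalized solution, with no uniform $L^p$ bound for $p>1$, and its product with the electric field need not be integrable. Moreover the datum is not a local Maxwellian, so its relative entropy with respect to the expected limit is not small.

\subsection{The physical model and its scaling}

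We adopt the model of \cite[Section 1]{He}. The two species carry opposite charges and have the same temperature. The ions do not collide, and time is measured on their scale. The small parameter is $\e=\sqrt{m_e/m_i}\in(0,1]$. The collision and cyclotron frequencies of the electrons are both of order $\e^{-2}$, and the modulus of the scaled magnetic field $B(t,x)$ is the ratio of the second to the first. All other dimensionless parameters equal $1$.

\subsection{The mathematical model}

For $t\geq0$ and $x,v\in\R^3$, the system is
\begin{equation}\label{kin}
\left\{
\begin{aligned}
&\partial_tf_i^\e+v\cdot\nabla_xf_i^\e+(-\nabla_x\phi^\e+v\wedge B)\cdot\nabla_vf_i^\e=0,\\
&\e\partial_tf_e^\e+v\cdot\nabla_xf_e^\e+\nabla_x\phi^\e\cdot\nabla_vf_e^\e=\tfrac1\e\mathcal L_Af_e^\e,\\
&\phi^\e=\Phi*(n_i^\e-n_e^\e),\qquad n^\e_\alpha=\textstyle\int f^\e_\alpha\,dv,\qquad f^\e_\alpha|_{t=0}=f_\alpha^\ini\quad(\alpha=i,e),
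\end{aligned}
\right.
\end{equation}
where
\[
\Phi(x)=\frac1{4\pi|x|},\qquad \mathcal L_Af=\dv_v(Av\,f+\nabla_vf),\qquad Av=v+v\wedge B .
\]
We write $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\la y\ra=(1+|y|^2)^{1/2}$. The symbol $\|\cdot\|_p$ is the $L^p$ norm in $x$ or in $(x,v)$, and $L^q_tX$ stands for $L^q(0,T;X)$.

\begin{defi}\label{adm}
A family $(f_i^\e,f_e^\e,\phi^\e)_{0<\e\le1}$ is an \emph{admissible family of solutions} of \eqref{kin} on $[0,T)$ if the following properties hold.
\begin{enumerate}
\item[\textbf{1)}] $f^\e_\alpha\geq0$, $\nabla_x\phi^\e\in L^\infty_tL^2$ and $\nabla_v\sqrt{f_e^\e}\in L^2_tL^2$. For a.e.\ $t$, one has $\|f_e^\e(t)\|_1\le\|f_e^\ini\|_1$ and $\|f_i^\e(t)\|_p\le\|f_i^\ini\|_p$ for $1\le p\le\infty$.
\item[\textbf{2)}] The ion equation holds in the sense of distributions, with datum $f_i^\ini$. For each $\beta(y)=y/(1+\delta y)$ with $\delta>0$, one has in the same sense, with datum $\beta(f_e^\ini)$,
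\[
\big(\e\partial_t+v\cdot\nabla_x+\nabla_x\phi^\e\cdot\nabla_v\big)\beta(f_e^\e)=\tfrac1\e\beta'(f_e^\e)\,\mathcal L_Af_e^\e .
\]
\item[\textbf{3)}] The current $j_e^\e=\e^{-1}\int vf_e^\e dv$ satisfies $\partial_tn_e^\e+\dv j_e^\e=0$. Moreover, uniformly in $\e$,
\begin{equation}\label{energy}
\|\nabla_x\phi^\e\|_{L^\infty_tL^2}+\||v|^2f_e^\e\|_{L^\infty_tL^1}+\frac1{\e^2}\int_0^T\!\!\iint\frac{|vf_e^\e+\nabla_vf_e^\e|^2}{f_e^\e}\le C .
\end{equation}
\end{enumerate}
\end{defi}

The \emph{physical solutions} of \cite{He} have these properties; see Definition 1.1, Lemma 2.2 and Propositions 3.1 and 3.3 there. In particular, under the assumptions below, admissible families exist for all $T$ when $\|f_i^\ini\|_1=\|f_e^\ini\|_1$. We make no other use of this neutrality condition.

\subsection{Main result}

The limit system is
\begin{equation}\label{lim}
\left\{
\begin{aligned}
&\partial_tf_i+v\cdot\nabla_xf_i+(-\nabla_x\phi+v\wedge B)\cdot\nabla_vf_i=0,\\
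&\partial_tn_e+\dv j_e=0,\qquad j_e=-D(\nabla_xn_e-n_e\nabla_x\phi),\\
&\phi=\Phi*(n_i-n_e),\qquad f_i|_{t=0}=f_i^\ini,\qquad n_e|_{t=0}=n_e^\ini:=\textstyle\int f_e^\ini dv,
\end{aligned}
\right.
\end{equation}
with $n_i=\int f_i\,dv$ and $D=A^{-1}$. The symmetric part of $D$ is
\begin{equation}\label{Ds}
\frac{D+D^\top}{2}=\frac{I+B\otimes B}{1+|B|^2}.
\end{equation}

\begin{defi}
A distributional solution of \eqref{lim} is \emph{regular on $[0,T]$} if $f_i\geq0$ is Lipschitz and compactly supported in $[0,T]\times\R^6$, and $0\le n_e\in L^\infty_t(L^1\cap L^\infty)\cap L^2_tH^1$.
\end{defi}

We assume that
\begin{align}
&B\in C^2([0,\infty)\times\R^3)\text{ is bounded, as are its derivatives of order $1$ and $2$},\tag{H1}\label{H1}\\
&f_i^\ini\geq0\text{ is Lipschitz and compactly supported},\tag{H2}\\
&f_e^\ini\text{ is measurable and }0\le f_e^\ini\le C_0(1+|x|+|v|)^{-11}.\tag{H3}\label{H3}
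\end{align}
Set $J^\ini=\int vf_e^\ini dv$ and
\[
\eta_\e=\begin{cases}\e^2&\text{if }\dv\big(D(0,\cdot)J^\ini\big)=0,\\ \e&\text{otherwise.}\end{cases}
\]
The first case occurs, for instance, whenever $f_e^\ini$ is even in $v$.

\begin{theo}\label{main}
Assume \eqref{H1} to \eqref{H3}.
\begin{enumerate}
\item[\textbf{(a)}] System \eqref{lim} has a unique maximal regular solution $(f_i,n_e,\phi)$, on an interval $[0,T^*)$ with $T^*>0$. If $T^*<\infty$, then $\sup_{t<T^*}\|n_e(t)\|_p=\infty$ for every $p>3/2$. If $\sup|B|<2$, then $T^*=\infty$.
\item[\textbf{(b)}] Let $0<T<T^*$, and consider any admissible family of solutions of \eqref{kin} on $[0,T)$. For every ball $\Omega\subset\R^3$ and every $1\le p<2$, there is $C$ such that for all $\e\in(0,1]$,
\begin{align}
\|f_e^\e-n_eM\|_{L^2(0,T;L^1(\R^6))}&\le C\e,\label{re}\\
\|f_i^\e-f_i\|_{L^\infty(0,T;L^1\cap L^2(\R^6))}&\le C\eta_\e,\label{ri}\\
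\|\nabla_x\phi^\e-\nabla_x\phi\|_{L^2(0,T;L^p(\Omega))}&\le C\eta_\e^{\min(1,\,12/p-6)}.\label{rf}
\end{align}
The last exponent equals $1$ for $p\le12/7$.
\item[\textbf{(c)}] In the setting of \textbf{(b)}, if $f_e^\ini\neq0$, then
\[
\liminf_{\e\to0}\ \e^{-1}\|f_e^\e-n_eM\|_{L^1((0,T)\times\R^6)}>0 .
\]
If $\dv(D(0,\cdot)J^\ini)\neq0$, then for some ball $\Omega$,
\[
\liminf_{\e\to0}\ \e^{-1}\|\nabla_x\phi^\e-\nabla_x\phi\|_{L^1((0,T)\times\Omega)}>0 .
\]
\end{enumerate}
\end{theo}

\begin{rema}
Compared with \cite[Theorem 1.6]{He}, no subsequence is extracted, the limit is unique and regular, the ions converge strongly, and each convergence has a rate. In exchange, we ask more of $B$ and of the data: in \cite{He}, $B$ is only bounded, and the data essentially need only finite mass, energy and entropy, with $f_i^\ini$ bounded. Parts \textbf{(b)} and \textbf{(c)} hold for magnetic fields of any size. We do not know whether $T^*=\infty$ when $\sup|B|\geq2$, and we do not claim that the order $\e^2$ is optimal.
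\end{rema}

For one species and $B=0$, the diffusion limit was obtained by compactness by Poupaud and Soler \cite{PS}, Goudon \cite{Go}, and El Ghani and Masmoudi \cite{EM}. Several collisional species are treated in \cite{WLL}. Quantitative results in perturbative regimes are due to Herda and Rodrigues \cite{HR} and to Zhong \cite{Zh}; see also \cite{FQ}.

For large data, the closest results are the following two. Both concern a single moving species without magnetic field.
\begin{itemize}
\item Blaustein \cite{Bl} allows ill-prepared data. In dimension $d$, he obtains the rate $\e^{(p-d)/(p-1)}$ in a weighted $L^2$ norm, for strong solutions. The datum must satisfy $f^\ini/M\in L^p(M\,dx\,dv)$ with $d<p<\infty$, and have fractional regularity in $x$.
\item Choi and Jung \cite{CJ} treat distributional entropy solutions with Coulomb or Riesz forces. They obtain the rate $\e$ in $L^1$, and the rate $\e^2$ for the density in $H^{-s}$ with $s>d/2+1$. The data must be well prepared, with a modulated free energy of order $\e^2$. They also need a limit density $\rho$ for which $\nabla\log\rho$ plus the force is bounded and Lipschitz.
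\end{itemize}
Even when $B=0$ and $f_i^\ini=0$, Theorem \ref{main} appears to be the first to reach the orders $\e$ and $\e^2$ for large ill-prepared data. It needs no regularity, positivity or Gaussian decay of the electron datum, and it covers renormalized solutions. We know of no earlier rate for the coupled system \eqref{kin}.

The proof compares $f_e^\e$ with the solution $g$ of the \emph{linear} kinetic equation driven by the limit field, which carries the initial layer. We measure the distance by $\iint(f_e^\e-g)^2/(f_e^\e+g)$, a quantity equivalent to the squared Hellinger distance. If $e$ is the error on the field, we show that this distance grows at most like $\int\min(|e|^2,|e|/\e)\,dx$ after the layer. Because of the truncation, a misplaced charge of mass $H$ costs only $\e^{-1/2}H^{3/2}$, however concentrated it is. This is harmless as long as $H\le\e$, and the linear error is $H=O(\e^2)$. Thus no $L^p$ bound on the electrons is needed.

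Several ingredients come from earlier work. J\"ungel, Nguyen and Sun \cite{JNS} use the Hellinger distance, together with a modulated interaction energy, for parabolic systems. Truncated relative entropies for renormalized solutions appear in Fischer \cite{Fi}, and $L^1$ weak-strong estimates for Vlasov-Poisson in Lafleche and Saffirio \cite{LS}. Our linear analysis uses the splitting of Gualdani, Mischler and Mouhot \cite{GMM} and the multiplier of Dolbeault, Mouhot and Schmeiser \cite{DMS}. The bound on ion velocities follows Pfaffelmoser \cite{Pf} and Schaeffer \cite{Sc}; see Knopf \cite{Kn} for one magnetized species.

The paper is organized as follows. Section \ref{s2} collects estimates on regular solutions of \eqref{lim}, and Section \ref{s3} treats the linear kinetic problem. The nonlinear stability estimate is in Section \ref{s4}. Parts \textbf{(b)} and \textbf{(c)} are proved in Section \ref{s5}, and part \textbf{(a)} in Section \ref{s6}.

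\section{A priori estimates}\label{s2}

In Sections \ref{s2} to \ref{s5}, we fix a regular solution on $[0,T]$ and put
\[
F=\nabla_x\phi,\qquad\omega=\la x\ra^2,\qquad\|\zeta\|_{(k)}=\|\zeta/\omega\|_{L^2_tH^k}.
\]
Constants never depend on $\e$.

Let $S(t,s)$ be the propagator of $\partial_t-\dv(D\nabla\cdot)$. The classical Gaussian bounds for this operator and its adjoint \cite[Chapter 1]{Fr} give, for $1\le q\le r\le\infty$ and $0\le s<t\le T$,
\begin{equation}\label{prop}
\|S(t,s)u\|_r+(t-s)^{\frac12}\big(\|\nabla S(t,s)u\|_r+\|S(t,s)\dv u\|_r\big)\le C(t-s)^{-\frac32(\frac1q-\frac1r)}\|u\|_q .
\end{equation}
For any bounded $F$, the linear equation for $n_e$ preserves sign and mass, and
\begin{equation}\label{duh}
n_e(t)=S(t,0)n_e^\ini-\int_0^tS(t,s)\dv(n_eDF)\,ds .
\end{equation}
By composition and interpolation in \eqref{prop}, the operator $S(t,s)\dv$ maps $L^\infty$ to $C^{1/2}$ with norm at most $C(t-s)^{-3/4}$. Hence
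\begin{equation}\label{hold}
\|n_e(t)\|_{C^{1/2}}\le Ct^{-1/4}\big(\|n_e^\ini\|_\infty+t^{1/2}\|n_eF\|_{L^\infty_tL^\infty}\big).
\end{equation}

\begin{lem}\label{field}
The potential $\phi$ is bounded, $F\in C^{1/4}([0,T]\times\R^3)\cap L^\infty_t(L^2\cap L^\infty)$ and $\nabla F\in L^\infty_tL^3$. Moreover $\omega n_e\in L^2_tH^1$ and
\[
\|\nabla F(t)\|_\infty+\|\partial_t\phi(t)\|_\infty\le Ct^{-1/4}.
\]
\end{lem}
\begin{proof}
The charge is bounded in $L^1\cap L^\infty$. So $\phi$, $F$ and $\nabla F$ are bounded in $L^\infty$, $L^2\cap C^{1/2}$ and $L^3$ respectively. Convolution with $\nabla^2\Phi$ maps $L^1\cap C^{1/2}$ to $L^\infty$, so \eqref{hold} bounds $\nabla F$. The same fact bounds $\partial_t\phi$, because $\partial_tn_i$ is bounded with compact support and
\[
\partial_tn_e=\partial_j\partial_k(D_{jk}n_e)-\partial_j\big(n_e(\partial_kD_{jk}+(DF)_j)\big).
\]
Thus $\|\phi(t)-\phi(s)\|_\infty\le C|t-s|^{3/4}$. Interpolating with the $C^{1/2}$ bound on $F$ gives $\|F(t)-F(s)\|_\infty\le C|t-s|^{1/4}$. The bound on $\omega n_e$ is the weighted energy estimate, since $|\nabla\omega|\le\omega$ and $\omega n_e^\ini\in L^2$.
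\end{proof}

\begin{lem}[Dual problem]\label{dual}
Let $u$ solve
\[
-\partial_tu-\dv X-F\cdot X=\zeta,\qquad X=D^\top\nabla u,\qquad u(T)=0 .
\]
Then $\|X(0)/\omega\|_2\le C\|\zeta\|_{(0)}$ and
\[
\|\nabla X/\omega\|_{L^\infty_tL^2}+\|\nabla X\|_{(1)}+\|\partial_tX\|_{(0)}\le C\|\zeta\|_{(1)}.
\]
\end{lem}
\begin{proof}
The function $\tilde u=u/\omega$ solves a backward uniformly parabolic equation with source $\zeta/\omega$. Its principal coefficients are Lipschitz. Its other coefficients are bounded, with gradients in $L^\infty_t(L^3+L^\infty)$. The usual $L^2$ estimate bounds $\tilde u$ in $C_tH^1\cap L^2_tH^2\cap H^1_tL^2$ by $C\|\zeta\|_{(0)}$. We differentiate the equation once in $x$, and use $H^1\subset L^6$ for the terms where the derivative falls on a lower-order coefficient. The same estimate then bounds $\tilde u$ in $C_tH^2\cap L^2_tH^3\cap H^1_tH^1$ by $C\|\zeta\|_{(1)}$. We conclude with \eqref{H1}.
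\end{proof}

\section{The linear electron problem and uniform in $\e$ estimates}\label{s3}

We now consider
\begin{equation}\label{lin}
\T g=0,\quad g|_{t=0}=f_e^\ini,\qquad\text{where}\quad\T=\partial_t+\frac1\e(v\cdot\nabla_x+F\cdot\nabla_v)-\frac1{\e^2}\mathcal L_A .
\end{equation}
Note that $\mathcal L_A=\Delta_v+Av\cdot\nabla_v+3$. We use the moments
\[
\rho=\int g\,dv,\quad J=\frac1\e\int vg\,dv,\quad P=\int(v\otimes v-I)g\,dv,\quad Q=\frac1\e\int v\otimes(v\otimes v-I)g\,dv .
\]

\begin{prop}\label{linest}
Problem \eqref{lin} has a weak solution $g\geq0$ such that $\|g(t)\|_1\le\|f_e^\ini\|_1$, $|v|g\in L^\infty_tL^1$ and $\nabla_vg\in L^2_{\rm loc}([0,T]\times\R^6)$. It satisfies the following bounds.
\begin{enumerate}
\item[\textbf{(a)}] $g\le C\la v\ra^{-11}$ and $|\nabla_vg|\le C(1+\e t^{-1/2})\la v\ra^{-10}$.
\item[\textbf{(b)}] $\omega\rho$, $\e\omega J$ and $\omega P$ are bounded in $L^\infty_tL^2$, and $\omega J$, $\omega Q$ and $\omega P/\e$ are bounded in $L^2_tL^2$.
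\item[\textbf{(c)}] $\|g-\rho M\|_{L^2_tL^1}\le C\e$.
\end{enumerate}
\end{prop}
\begin{proof}
We may suppose that $\phi$ and $B$ are smooth and that $f_e^\ini\in C_c^\infty$. Indeed, the estimates below depend only on \eqref{H1}, \eqref{H3}, $\|\phi\|_\infty$, $\|\partial_t\phi\|_{L^1_tL^\infty}$ and the $C^{1/4}$ norm of $F$. These are stable under mollification, and the general case follows by taking a weak limit. Mass is conserved for the smooth problem. For fixed $\e$, the local $L^2$ bound on $\nabla_vg$ follows from the bound on $g$ by the local energy estimate.

\medskip\noindent\textbf{Splitting.} Let $m=\la v\ra^{-7}(1+|x|^2+|v|^2)^{-2}$. The magnetic term vanishes on $m$, and
\[
|v\cdot\nabla_xm|\le2m,\qquad-v\cdot\nabla_vm\geq7(1-\la v\ra^{-2})m,\qquad|\nabla_vm|+|\Delta_vm|\le Cm/\la v\ra .
\]
Therefore $\e^2\T m\geq(2-C/\la v\ra)m\geq(1-\sigma(v))m$ for some $0\le\sigma\in C_c^\infty(\R^3)$. Write $g=g_1+g_2$, where
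\[
\T g_1=-\e^{-2}\sigma g_1,\quad g_1(0)=f_e^\ini,\qquad\T g_2=\e^{-2}\sigma g_1,\quad g_2(0)=0 .
\]
The function $e^{-t/\e^2}m$ is a supersolution of the first equation, so
\begin{equation}\label{g1}
0\le g_1\le Ce^{-t/\e^2}m\le Ce^{-t/\e^2}\min\big(\la v\ra^{-11},\la v\ra^{-7}\la x\ra^{-4}\big).
\end{equation}

The function $\mu=e^\phi M$ satisfies $\T\mu=\mu\,\partial_t\phi$. By \eqref{g1}, the source $\Sigma=\e^{-2}\sigma g_1$ is such that $\Sigma/\mu$ is bounded in $L^1_tL^\infty$ and $\omega\Sigma/\sqrt\mu$ is bounded in $L^1_tL^2$. Since $\partial_t\phi\in L^1_tL^\infty$, the maximum principle shows that $h=g_2/\mu$ is bounded. This gives the first bound in \textbf{(a)}.

\medskip\noindent\textbf{(b, c)} One computes $\T(\mu h^2)=-\mu h^2\partial_t\phi+2h\Sigma-2\e^{-2}\mu|\nabla_vh|^2$. Integrating against $\omega^2$ produces one further term,
\[
\frac1\e\iint v\cdot\nabla\omega^2\,\mu h^2=\frac2\e\iint\mu h\,\nabla\omega^2\cdot\nabla_vh\le\frac1{\e^2}\iint\omega^2\mu|\nabla_vh|^2+4\iint\omega^2\mu h^2 .
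\]
With $\rho_2=\int g_2dv$, Gronwall's lemma and the Gaussian Poincar\'e inequality give
\[
\sup_t\iint\omega^2\frac{g_2^2}{M}+\frac1{\e^2}\int_0^T\!\!\iint\omega^2\frac{|g_2-\rho_2M|^2}{M}\le C .
\]
The polynomials that define $J$, $P$ and $Q$ have degree at most $3$ and zero mean against $M$. Also $1/\omega\in L^2$ and $\|e^{-t/\e^2}\|_{L^2(0,T)}\le\e$. So the last display and \eqref{g1} yield \textbf{(b)}, \textbf{(c)} and $|v|g\in L^\infty_tL^1$.

\medskip\noindent\textbf{Gradient bound.} We use the interior Schauder estimate for kinetic Fokker-Planck equations \cite{IM}, in the following form. Suppose that $\tilde g$ is a smooth solution of
\[
\partial_s\tilde g+w\cdot\nabla_y\tilde g=\Delta_w\tilde g+b\cdot\nabla_w\tilde g+c\tilde g\qquad\text{in }(-1,0]\times B_1\times B_1,
\]
where $b$ and $c$ have $C^{1/4}$ norm at most $\Lambda$. Then $|\nabla_w^2\tilde g|\le C(\Lambda)\sup|\tilde g|$ in a smaller cylinder, and hence $|\nabla_w\tilde g(0)|\le C(\Lambda)\sup|\tilde g|$. (On this bounded set, the Euclidean H\"older norm controls the kinetic one.)

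Given $(t_0,x_0,v_0)$, let $R=\min(\sqrt{t_0}/\e,\la v_0\ra^{-1})$ and
\[
\tilde g(s,y,w)=g\big(t_0+\e^2R^2s,\ x_0+\e R^2sv_0+\e R^3y,\ v_0+Rw\big).
\]
Then $c=3R^2$ and $b=R\big(A(v_0+Rw)-\e F\big)$. These are uniformly bounded in $C^{1/4}$, because $R\la v_0\ra\le1$. Hence $|\nabla_vg(t_0,x_0,v_0)|\le CR^{-1}\la v_0\ra^{-11}$, which completes \textbf{(a)}.
\end{proof}

\begin{prop}\label{cons}
One has $\|\rho-n_e\|_{L^2_tL^1}\le C\e$. There is $G\in C([0,T];L^2)$, independent of $\e$, such that
\begin{equation}\label{expan}
\|\nabla\Phi*(\rho-n_e)-\e G\|_{L^2_tL^2}\le C\e^2 .
\end{equation}
If $\dv(D(0,\cdot)J^\ini)=0$ then $G\equiv0$. Otherwise $G(0)\neq0$.
\end{prop}
\begin{proof}
Put $\mathcal AP=AP+PA^\top$. Since $A+A^\top=2I$, we have $\mathcal AP:P=2|P|^2$. Taking moments in \eqref{lin} gives
\begin{align}
&\partial_t\rho+\dv J=0,\label{m0}\\
&\e^2\partial_tJ+AJ+\nabla\rho+\dv P-\rho F=0,\label{m1}\\
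&\e^2\partial_tP+\mathcal AP=\e^2(F\otimes J+J\otimes F-\dv Q).\label{m2}
\end{align}

\noindent\textbf{Duality.} Let $\|\zeta\|_{(1)}<\infty$, and let $u,X$ be as in Lemma \ref{dual}. We test \eqref{m0} with $u$ and \eqref{m1} with $X$. The weighted bounds of Lemma \ref{dual} and Proposition \ref{linest} \textbf{(b)} justify this by density. Since $AJ\cdot X=J\cdot\nabla u$ and $\int_0^T\!\int n_e\zeta=\int n_e^\ini u(0)$, we find
\begin{equation}\label{id}
\int_0^T\!\!\int(\rho-n_e)\zeta=\e\int J^\ini\cdot X(0)+\e^2\int_0^T\!\!\int J\cdot\partial_tX+\int_0^T\!\!\int P:\nabla X .
\end{equation}
The second term on the right is at most $C\e^2\|\zeta\|_{(1)}$ in modulus.

For the third term, solve at each $x$ the differential equation $-\e^2\partial_tY+\mathcal A^*Y=\nabla X$ with $Y(T)=0$. Then
\[
|Y(t)|\le\e^{-2}\int_t^Te^{-2(s-t)/\e^2}|\nabla X(s)|\,ds .
\]
The same inequality holds for $\nabla Y$, with $|\nabla^2X|+C|Y|$ in the integrand. By Lemma \ref{dual}, $\|Y(0)/\omega\|_2+\|Y\|_{(1)}\le C\|\zeta\|_{(1)}$. Testing \eqref{m2} with $Y$ gives
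\[
\int_0^T\!\!\int P:\nabla X=\e^2\int P(0):Y(0)+\e^2\int_0^T\!\!\int\big(Q_{jkl}\,\partial_jY_{kl}+(F\otimes J+J\otimes F):Y\big),
\]
which is again $O(\e^2\|\zeta\|_{(1)})$.

Finally, $\omega J^\ini\in L^2$, so the map $\zeta\mapsto\int J^\ini\cdot X(0)=\int D(0)J^\ini\cdot\nabla u(0)$ is continuous for $\|\cdot\|_{(0)}$. It is therefore of the form $\int_0^T\!\int n_1\zeta$ with $\omega n_1\in L^2_tL^2$, and $n_1=0$ if $\dv(D(0)J^\ini)=0$. Thus \eqref{id} gives
\begin{equation}\label{weak}
\Big|\int_0^T\!\!\int(\rho-n_e-\e n_1)\zeta\Big|\le C\e^2\|\zeta\|_{(1)} .
\end{equation}

\noindent\textbf{The field.} Take $\zeta=\Phi*\dv Z$, with $Z$ a test vector field. Since $\|\zeta\|_6+\|\nabla\zeta\|_2\le C\|Z\|_2$ and $1/\omega\in L^3\cap L^\infty$, we have $\|\zeta\|_{(1)}\le C\|Z\|_{L^2_tL^2}$. So \eqref{weak} gives \eqref{expan} with $G=\nabla\Phi*n_1$.

By its definition, $n_1$ is a distributional solution of $\partial_tn_1=\dv D(\nabla n_1-n_1F)$ with datum $-\dv(D(0)J^\ini)$. Hence $G\in L^2_tH^1$ and $\partial_tG\in L^2_tH^{-1}$. It follows that $G\in C([0,T];L^2)$ and $\dv G(0)=\dv(D(0)J^\ini)$.

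\medskip\noindent\textbf{The density.} Let $\Pi$ be the projection on the frequencies $|\xi|\le1/\e$. With $\zeta=\omega\Pi(\omega(\rho-n_e-\e n_1))$, inequality \eqref{weak} gives $\|\Pi(\omega(\rho-n_e))\|_{L^2_tL^2}\le C\e$. Lemma \ref{field} gives $\|(1-\Pi)(\omega n_e)\|_{L^2_tL^2}\le C\e$. As $1/\omega\in L^2$, it remains to prove the same bound for $(1-\Pi)(\omega\rho)$.

By \eqref{m0} and \eqref{m1}, the functions $a=\omega\rho$ and $b=\omega J$ satisfy
\[
\partial_ta+\dv b=r_1,\qquad\e^2\partial_tb+\nabla a+\dv(\omega P)=r_2,
\]
where $r_1=J\cdot\nabla\omega$ and $r_2=\rho\nabla\omega+P\nabla\omega+aF-Ab$ are bounded in $L^2_tL^2$. Set
\[
N^2=\int_0^T\!\!\int\frac{|\xi|^2|\hat a|^2}{1+\e^2|\xi|^2}\,d\xi\,dt .
\]
We multiply the Fourier transform of the second equation by $\overline{i\xi\hat a}/(1+\e^2|\xi|^2)$, integrate by parts in time, and use the first equation. With $\|\cdot\|$ the norm of $L^2_tL^2$, this gives
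\[
N^2\le CN\big(\|\omega P\|/\e+\|r_2\|\big)+C\|\e b\|_{L^\infty_tL^2}\|a\|_{L^\infty_tL^2}+C\|b\|^2+C\e\|b\|\,\|r_1\| .
\]
So $N\le C$, and $\|(1-\Pi)a\|\le C\e N\le C\e$.
\end{proof}

\section{Stability of the family of solutions}\label{s4}

Consider an admissible family, and set
\[
e=\nabla_x\phi^\e-F,\qquad K(t)=\e^{-1}+t^{-1/2},\qquad\mathcal I(t)=\int\min\big(|e|^2,K(t)|e|\big)\,dx .
\]
We first control each species by $\mathcal I$. We then control $\mathcal I$ by the two species.

\begin{lem}[Electrons]\label{elec}
Let $H_e=\iint(f_e^\e-g)^2/(f_e^\e+g)$, with the convention $0/0=0$. Then $H_e(t)\le C\int_0^t\mathcal I$ for a.e.\ $t$.
\end{lem}
\begin{proof}
Write $f=f_e^\e$ and $\Gamma(a,b)=ab/(a+b)$. The integrand of $H_e$ is $f+g-4\Gamma(f,g)$. The masses of $f$ and $g$ do not exceed their initial value, and $H_e(0)=0$. It therefore suffices to prove
\begin{equation}\label{goal}
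\iint\Gamma(f,g)(t)\geq\iint\Gamma(f_e^\ini,f_e^\ini)-C\int_0^t\mathcal I .
\end{equation}

Fix $\delta,\lambda>0$, and let $z=\beta(f)=f/(1+\delta f)$. We have $\beta''\le0$ and $\beta(f)-f\beta'(f)=\delta z^2$. The renormalized equation thus reads
\[
\T z+\frac1\e e\cdot\nabla_vz=-\frac1{\e^2}\big(\beta''(f)|\nabla_vf|^2+3\delta z^2\big)\geq-\frac{3\delta z^2}{\e^2}.
\]
Also $\T(g+\lambda)=-3\lambda/\e^2$.

The functions $z$ and $g$ are bounded, their $v$-gradients are in $L^2_{\rm loc}$, and their images by $\partial_t+\e^{-1}v\cdot\nabla_x-\e^{-2}\Delta_v$ are in $L^1_{\rm loc}$, all up to $t=0$. Under mollification in $(x,v)$, the only commutator of this operator comes from $v\cdot\nabla_x$, and it tends to $0$ in $L^1_{\rm loc}$ \cite{DL}. So the chain rule applies to smooth functions of the pair $(z,g)$, initial values included.

We apply it to $\Gamma=\Gamma(z,g+\lambda)$. Put $q=z/(z+g+\lambda)\in[0,1]$, so that $\partial_a\Gamma=(1-q)^2$ and $\partial_b\Gamma=q^2$. Since $\Gamma$ is homogeneous of degree one,
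\[
\T\Gamma=(1-q)^2\T z+q^2\T(g+\lambda)+\frac2{\e^2}(z+g+\lambda)|\nabla_vq|^2 .
\]
Using $(1-q)^2\nabla_vz=\nabla_v\Gamma-q^2\nabla_vg$, we obtain
\[
\T\Gamma+\frac1\e\dv_v(e\Gamma)\geq\frac1\e q^2e\cdot\nabla_vg+\frac2{\e^2}g|\nabla_vq|^2-\frac3{\e^2}(\delta z^2+\lambda).
\]
Let $U=\{(t,x):|e|\le K(t)\}$. On $U$ we use
\[
\frac1\e q^2e\cdot\nabla_vg=\frac1\e\dv_v(q^2ge)-\frac2\e gq\,e\cdot\nabla_vq\geq\frac1\e\dv_v(q^2ge)-\frac2{\e^2}g|\nabla_vq|^2-\frac12g|e|^2 .
\]
Outside $U$ we only use $q\le1$. As $U$ does not depend on $v$, this gives
\begin{equation}\label{key}
\T\Gamma+\frac1\e\dv_v\big(e(\Gamma-\mathbf 1_Uq^2g)\big)\geq-\frac12\mathbf 1_Ug|e|^2-\frac1\e\mathbf 1_{U^c}|e||\nabla_vg|-\frac3{\e^2}(\delta z^2+\lambda).
\end{equation}
By Proposition \ref{linest} \textbf{(a)}, $\int g\,dv\le C$ and $\e^{-1}\int|\nabla_vg|\,dv\le CK$. So the first two terms on the right have an integral in $(x,v)$ that is at least $-C\mathcal I$.

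Let $\theta\in C_c^\infty(\R^3;[0,1])$ equal $1$ on the unit ball. We test \eqref{key} on $(0,t)$ with $\theta(x/R_1)\theta(v/R_2)$. First let $\delta,\lambda\to0$. The last term disappears by dominated convergence, since $\delta z^2\le f$. Then let $R_2\to\infty$, and finally $R_1\to\infty$. The terms with derivatives of $\theta$ vanish, because $\Gamma(f,g)$ and $q^2g$ are at most $g\le C\la v\ra^{-11}$, $e\in L^\infty_tL^2$ and $|v|g\in L^\infty_tL^1$. This proves \eqref{goal}.
\end{proof}

Choose $\chi^\ini\in C_c^\infty(\R^6;[0,1])$ equal to $1$ near the support of $f_i^\ini$. Let $\chi$ be its transport by the ion flow of \eqref{lim}. Since $\nabla F\in L^1_tL^\infty$, the function $\chi$ is Lipschitz and compactly supported. It equals $1$ near the support of $f_i$.

\begin{lem}[Ions]\label{ions}
Let $H_i=\|f_i^\e-f_i\|_2^2+\iint(1-\chi)f_i^\e$. Then $H_i(t)\le C\int_0^t(H_i+\mathcal I)$ for a.e.\ $t$.
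\end{lem}
\begin{proof}
The function $\psi=2f_i+\chi$ is a Lipschitz, compactly supported solution of the limit transport equation. Using it as a test function for $f_i^\e$, we get
\[
\iint f_i^\e\psi\,(t)=2\|f_i^\ini\|_2^2+\|f_i^\ini\|_1-\int_0^t\!\!\iint f_i^\e\,e\cdot\nabla_v\psi .
\]
Now $H_i=\|f_i^\e\|_2^2+\|f_i\|_2^2+\|f_i^\e\|_1-\iint f_i^\e\psi$, and $\int f_i\nabla_v\psi\,dv=0$. By Definition \ref{adm} \textbf{1)} and the conservation of $\|f_i\|_2$,
\[
H_i(t)\le\int_0^t\!\!\iint(f_i^\e-f_i)\,e\cdot\nabla_v\psi .
\]
Since $|f_i^\e-f_i|\le\|f_i^\ini\|_\infty$, the integrand is at most $|f_i^\e-f_i|^2+C\min(|e|^2,|e|)$. It vanishes outside a fixed compact set, and $K\geq1$. The claim follows.
\end{proof}

Set $H=H_e+H_i$, which is bounded in terms of the data. Set also $e_0=-\nabla\Phi*(\rho-n_e)$ and $\gamma(t)=\|e_0(t)\|_2$.

\begin{lem}[Electric field]\label{split}
For a.e.\ $t$, one can write $e=e_0+e_1+e_2$ with $\|e_1\|_2^2+\|e_2\|_{L^{3/2,\infty}}\le CH$. Moreover
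\[
\mathcal I\le C\big(\gamma^2+H+K^{1/2}H^{3/2}\big).
\]
\end{lem}
\begin{proof}
We have $e-e_0=\nabla\Phi*\big((n_i^\e-n_i)-(n_e^\e-\rho)\big)$. For the ions,
\[
n_i^\e-n_i=\int\chi(f_i^\e-f_i)\,dv+\int(1-\chi)f_i^\e\,dv .
\]
The first term has $L^{6/5}$ norm at most $CH_i^{1/2}$, and the second has $L^1$ norm at most $H_i$.

For the electrons, let $d(x)=\int(f_e^\e-g)^2/(f_e^\e+g)\,dv$ and $y(x)=\int|f_e^\e-g|\,dv$. The Cauchy-Schwarz inequality gives $y^2\le d\,(2\rho+y)$, so that
\[
|n_e^\e-\rho|\le y\le(2\rho d)^{1/2}+d .
\]
Here $\|(\rho d)^{1/2}\|_{6/5}^2\le\|\rho\|_{3/2}\|d\|_1\le CH_e$ and $\|d\|_1=H_e$. Convolution with $\nabla\Phi$ maps $L^{6/5}$ to $L^2$ and $L^1$ to $L^{3/2,\infty}$, which gives the decomposition.

The function $\Psi(y)=\min(y^2,Ky)$ is increasing and satisfies $\Psi(3y)\le9\Psi(y)$. Thus $\mathcal I\le9\big(\gamma^2+CH+\int\Psi(|e_2|)\big)$. Finally $|\{|e_2|>y\}|\le C(H/y)^{3/2}$, so
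\[
\int\Psi(|e_2|)\,dx\le CH^{3/2}\Big(\int_0^K2y^{-1/2}dy+K\int_K^\infty y^{-3/2}dy\Big)\le CK^{1/2}H^{3/2}.\qedhere
\]
\end{proof}

\begin{prop}\label{stab}
There is $\e_0>0$ such that, for $\e\le\e_0$ and a.e.\ $t\in(0,T)$,
\[
H(t)\le C\int_0^t\gamma^2\le C\eta_\e^2 .
\]
\end{prop}
\begin{proof}
The second inequality follows from Proposition \ref{cons}. The three lemmas give
\[
H(t)\le W(t):=C\int_0^t\big(\gamma^2+H+K^{1/2}H^{3/2}\big).
\]
The function $W$ is absolutely continuous and $W(0)=0$. As long as $W\le\e$, we have $(KH)^{1/2}\le1+t^{-1/4}$, and hence $W'\le C\gamma^2+C(1+t^{-1/4})W$. Gronwall's lemma then gives $W(t)\le C\int_0^t\gamma^2\le C\e^2$. For small $\e$ this is less than $\e/2$, so the condition $W\le\e$ persists up to time $T$.
\end{proof}

\section{Taking limits with a rate}\label{s5}

\begin{proof}[Proof of Theorem \ref{main} \textbf{(b)}]
All the norms in the statement are bounded, so we may suppose that $\e\le\e_0$. By the Cauchy-Schwarz inequality and Proposition \ref{stab},
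\[
\|f_e^\e-g\|_1\le(2\|f_e^\ini\|_1H_e)^{1/2}\le C\eta_\e .
\]
Together with Proposition \ref{linest} \textbf{(c)} and Proposition \ref{cons}, this proves \eqref{re}. Next, $\|f_i^\e-f_i\|_{L^1\cap L^2}\le CH_i^{1/2}+H_i$, which proves \eqref{ri}.

For the field, it suffices to take $12/7\le p<2$. We have $\|e_0+e_1\|_{L^2_tL^2}\le C\eta_\e$. By \eqref{energy}, the remainder $e_2=e-e_0-e_1$ is then bounded in $L^2_tL^2$. It is also $O(\eta_\e^2)$ in $L^\infty_tL^{3/2,\infty}$. The interpolation inequality
\[
\|e_2\|_p\le C\|e_2\|_{L^{3/2,\infty}}^{\vartheta}\|e_2\|_2^{1-\vartheta},\qquad\vartheta=6/p-3,
\]
yields \eqref{rf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textbf{(c)}]
Suppose that $f_e^\ini\neq0$. We claim that $\partial_tn_e\not\equiv0$ on $(0,T)$. Otherwise, for a.e.\ $t$, the function $h=n_ee^{-\phi}\in H^1$ would solve $\dv(e^\phi D\nabla h)=0$. Testing with $h$ would give $h=0$, against the conservation of mass.

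By \eqref{re}, $\dv j_e^\e=-\partial_tn_e^\e$ converges to $-\partial_tn_e\neq0$ in the sense of distributions. Hence $\liminf\|j_e^\e\|_{L^1_tL^1}>0$. Let $\theta_R=\theta(v/R)$ and $\psi_R=v\theta_R-\nabla\theta_R$. Since $\int\psi_RM\,dv=0$,
\[
\e j_e^\e=\int(vf_e^\e+\nabla_vf_e^\e)\,dv=\int\psi_R(f_e^\e-n_eM)\,dv+\int(1-\theta_R)(vf_e^\e+\nabla_vf_e^\e)\,dv .
\]
By \eqref{energy} and the Cauchy-Schwarz inequality, the last term has $L^1_tL^1$ norm at most $C\e/R$. Therefore
\[
\|j_e^\e\|_{L^1_tL^1}\le\|\psi_R\|_\infty\,\e^{-1}\|f_e^\e-n_eM\|_{L^1_tL^1}+C/R .
\]
Fixing $R$ large proves the first assertion.

Suppose now that $\dv(D(0)J^\ini)\neq0$. Choose $Z\in C_c^\infty(\R^3;\R^3)$ with $\int G(0)\cdot Z=2$. By \eqref{expan} and Proposition \ref{stab}, $H(s)\le C(\e^2s+\e^4)$. For $t$ so small that $\int G(s)\cdot Z\geq1$ on $[0,t]$, Lemma \ref{split} and \eqref{expan} give
\[
\Big|\int_0^t\!\!\int e\cdot Z\Big|\geq\e t-C\e^2-C\int_0^tH^{1/2}\geq\e\,(t-Ct^{3/2})-C\e^2 .
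\]
Fixing $t$ small proves the second assertion.
\end{proof}

\section{Regularity of the limit}\label{s6}

It remains to prove Theorem \ref{main} \textbf{(a)}, which follows from the four lemmas below.

\begin{lem}[Local existence]\label{loc}
System \eqref{lim} has a regular solution on an interval whose length depends only on $B$, on $\|n_e^\ini\|_{L^1\cap L^\infty}$, and on the Lipschitz norm and the support of $f_i^\ini$. Regular solutions are unique.
\end{lem}
\begin{proof}
The set of fields $F$ with $\|F\|_{L^\infty_tL^\infty}\le\Lambda$ and $\|\nabla F\|_{L^1_tL^\infty}\le1$ is complete for the uniform distance. Given such an $F$, solve the two linear equations of \eqref{lim} with $F$ in place of $\nabla_x\phi$. Let $\tilde F=\nabla\Phi*(n_i-n_e)$.

Take $T\le1$ with $\Lambda T^{1/2}$ small. The characteristics bound the support of $f_i$ and its Lipschitz norm in $(x,v)$. Formulas \eqref{prop} to \eqref{hold} bound $\|n_e\|_{L^1\cap L^\infty}$ and $t^{1/4}\|n_e\|_{C^{1/2}}$. None of these bounds depends on $\Lambda$. Thus $\|\tilde F\|_\infty\le C$ and $\|\nabla\tilde F\|_\infty\le Ct^{-1/4}$, and the set is stable if $\Lambda=C$ and $T$ is small.

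For two fields $F,F'$, the transport equation and \eqref{duh} give
\[
\|f_i-f_i'\|_\infty+\|n_e-n_e'\|_{L^1\cap L^\infty}\le CT^{1/2}\|F-F'\|_{L^\infty_tL^\infty}.
\]
So $F\mapsto\tilde F$ is a contraction for small $T$. The same estimate gives uniqueness, by Lemma \ref{field}.
\end{proof}

From now on we consider the maximal solution, and we suppose that $T^*<\infty$. We write $n=n_e$.

\begin{lem}\label{en}
The quantities $\iint|v|^2f_i$ and $\|n_i\|_{5/3}$ are bounded on $[0,T^*)$.
\end{lem}
\begin{proof}
Let $\mathcal E=\frac12\iint|v|^2f_i+\frac12\|F\|_2^2+\int(1+n)\log(1+n)$ and $a=\nabla n/(1+n)$. Then $j_e=-D(n(a-F)+a)$, and
\[
\mathcal E'=\int(a-F)\cdot j_e\le-\int a\cdot Da+\int F\cdot Da\le C\|F\|_2^2\le C\mathcal E .
\]
So $\mathcal E$ is bounded. Since $f_i$ is bounded, the usual interpolation of moments bounds $\|n_i\|_{5/3}$.
\end{proof}

\begin{lem}[Blow-up criterion]\label{crit}
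For every $p>3/2$, $\|n\|_p$ is unbounded on $[0,T^*)$.
\end{lem}
\begin{proof}
Suppose that it is bounded. By conservation of mass we may take $p\le5/3$. Then $F$ is bounded in $L^r$, where $1/r=1/p-1/3<1/3$. By \eqref{prop} and \eqref{duh},
\[
\|n(t)\|_\infty\le C+C\int_0^t(t-s)^{-\frac12-\frac3{2r}}\|n(s)\|_\infty\,ds .
\]
The kernel is integrable, so $n$ and $\nabla\Phi*n$ are bounded on $[0,T^*)$.

\medskip\noindent\textbf{Ion velocities.} We adapt the argument of \cite{Sc}. Fix $t<T^*$, and let $N-2$ be the largest speed in the support of $f_i$ on $[0,t]$. We use the classical bound
\begin{equation}\label{pot}
\||x|^{-2}*u\|_\infty\le C\|u\|_{5/3}^{5/9}\|u\|_\infty^{4/9}.
\end{equation}
As the magnetic force is $O(N)$, all accelerations in the support are at most $C_1N^{4/3}$, for some $C_1\geq1$. Let $\kappa=N^{1/2}$ and $\tau=\kappa/(8C_1N^{4/3})$. On an interval $I\subset[0,t]$ of length at most $\tau$, velocities vary by at most $\kappa/8$.

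Fix a characteristic $(X_*,V_*)$ in the support, and a time $s_0\in I$. Label the characteristics $(X,V)$ by their value $(x,v)$ at $s_0$. Put $w=v-V_*(s_0)$ and $Z=X-X_*$. The magnetic force does no work, and the flow preserves volume. So the increase of $|V_*|$ on $I$ is at most
\[
C\tau+\int_I\iint\frac{f_i(s_0,x,v)}{|Z(s)|^2}\,dx\,dv\,ds .
\]
With $\ell=\kappa|v|^{-2}|w|^{-1}$, we divide the integral into three parts.
\begin{itemize}
\item $\min(|v|,|w|)\le\kappa$. At each time these particles have a spatial density at most $\min(C\kappa^3,n_i)$. By \eqref{pot} they contribute at most $C\tau\kappa^{4/3}$.
\item $\min(|v|,|w|)>\kappa$ and $|Z|\le\ell$. Here $|V|$ and $|V-V_*|$ are within a factor $2$ of $|v|$ and $|w|$. We use $(X(s),V(s))$ as variables and integrate first in $X$. The contribution is at most
\[
C\kappa\int_I\int_{\kappa/2\le|V|,\,|V-V_*|\le2N}\frac{dV\,ds}{|V|^2|V-V_*|}\le C\tau\kappa\log N .
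\]
\item $\min(|v|,|w|)>\kappa$ and $|Z|>\ell$. The component of $Z$ along $w$ increases with speed at least $|w|/2$. So the time integral of $|Z|^{-2}$ over this part is at most $C/(\ell|w|)=C|v|^2/\kappa$. By Lemma \ref{en}, the contribution is at most $C/\kappa\le C\tau N^{1/3}$.
\end{itemize}
The total is at most $C\tau N^{2/3}$. Covering $[0,t]$ by at most $1+t/\tau$ intervals gives $N\le C+C(1+T^*)N^{2/3}$. Hence the support of $f_i$ stays bounded, and so do $n_i$ and $F$.

\medskip\noindent\textbf{Ion derivatives.} Let $L=2+\|\nabla_{x,v}f_i\|_\infty$. Inequality \eqref{hold} and the classical logarithmic estimate for $\nabla^2\Phi*n_i$ give $\|\nabla F\|_\infty\le Ct^{-1/4}+C\log L$. The characteristics give $\log L(t)\le C+C\int_0^t\|\nabla F\|_\infty$. So $L$ is bounded. Lemma \ref{loc} then extends the solution beyond $T^*$, a contradiction.
\end{proof}

When $B=0$, the repulsion between electrons has a favourable sign in every $L^p$ estimate. When $B\neq0$, the anisotropy of $D$ adds a singular integral of the same order, and the size of its norm matters. Let $\Rz$ be the Fourier multiplier with symbol $\xi\otimes\xi/|\xi|^2$. We use the following consequence of Burkholder's martingale inequality, which goes back to \cite{NV,BM} and is contained in \cite{BO}. \emph{If $\mathsf S$ is a constant real symmetric matrix with eigenvalues in $[-1,1]$, then for $2\le r<\infty$ and real-valued $u$,}
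\begin{equation}\label{riesz}
\|(\mathsf S:\Rz)u\|_r\le(r-1)\|u\|_r .
\end{equation}

\begin{lem}\label{glob}
If $\sup|B|<2$, then $\|n\|_p$ is bounded on $[0,T^*)$ for some $p>3/2$.
\end{lem}
\begin{proof}
Choose $p\in(3/2,5/3]$ such that $(p-1)\sup|B|^2<2$.

\medskip\noindent\textbf{Constant coefficients.} For $b\in\R^3$, the matrix $2b\otimes b-|b|^2I$ has eigenvalues $\pm|b|^2$. By \eqref{riesz} with $r=p+1$, every $0\le u\in L^{p+1}$ satisfies
\[
\int u^p\big(u+(b\otimes b:\Rz)u\big)\geq\Big(1-\frac{p-1}2|b|^2\Big)\|u\|_{p+1}^{p+1}.
\]
In view of \eqref{Ds}, there is $c>0$ such that, for all $(t,x_0)$,
\begin{equation}\label{pos}
\int u^p\,\big(D(t,x_0):\Rz\big)u\geq c\|u\|_{p+1}^{p+1}.
\end{equation}

\noindent\textbf{Localization.} Take $\theta_k(x)=\theta_0(x/\delta-k)$ for $k\in\mathbb Z^3$, where $\theta_0\geq0$ is Lipschitz, compactly supported and such that $\sum_k\theta_k^{p+1}=1$. With $D_k=D(t,\delta k)$,
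\[
\int n^pD:\Rz n=\sum_k\int(\theta_kn)^p\Big(D_k:\Rz(\theta_kn)+(D-D_k):\Rz(\theta_kn)+D:[\theta_k,\Rz]n\Big).
\]
We use \eqref{pos} for the first term. For the second, $|D-D_k|\le C\delta$ on the support of $\theta_k$. The kernel of the commutator is at most $C\delta^{-1}|x-y|^{-2}$ in modulus, and $\sum_k\theta_k^p\le C$. Fixing $\delta$ small, we get
\[
\int n^pD:\Rz n\geq\frac c2\|n\|_{p+1}^{p+1}-C\int n^p\,(|x|^{-2}*n).
\]

\noindent\textbf{The $L^p$ estimate.} Let $u=n^{p/2}$. We test the equation with $n^{p-1}$, which is justified by using $(n+\lambda)^{p-1}-\lambda^{p-1}$ and letting $\lambda\to0$. This gives, for some $c'>0$,
\[
\frac d{dt}\|u\|_2^2+c'\|\nabla u\|_2^2\le-(p-1)\int n^p\dv(DF).
\]
Here $\dv(DF)=D:\Rz(n-n_i)+O(|F|)$ and $|F|\le|x|^{-2}*(n+n_i)$. So the right-hand side is at most
\[
-\frac{c(p-1)}2\|n\|_{p+1}^{p+1}+C\int n^p\big(|\Rz n_i|+|x|^{-2}*(n+n_i)\big).
\]
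Write $|x|^{-2}=k_1+k_2$, with $\|k_1\|_1$ small and $k_2$ bounded. The term containing $k_1*n$ is absorbed by the negative term. The terms containing $k_2$ are at most $C\|u\|_2^2$, by conservation of mass. By Lemma \ref{en}, $\Rz n_i$ and $k_1*n_i$ are bounded in $L^{5/3}$. The remaining terms are therefore at most
\[
C\|n^p\|_{5/2}=C\|u\|_5^2\le C\|u\|_2^{1/5}\|\nabla u\|_2^{9/5}\le c'\|\nabla u\|_2^2+C\|u\|_2^2 .
\]
Thus $\frac d{dt}\|n\|_p^p\le C\|n\|_p^p$, and the lemma follows.
\end{proof}

Lemmas \ref{crit} and \ref{glob} contradict each other when $\sup|B|<2$, so $T^*=\infty$ in that case. Theorem \ref{main} is proved.

\end{document}
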